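\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\cay}{Cay}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Cops and robbers on the Cayley graphs of a fixed group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are groups of order $n$ whose undirected Cayley graphs all have cop number $O(n^{1/3})$. This gives a negative answer to a question of Hasiri and Shinkar, who asked whether every group has a Meyniel extremal Cayley graph. The exponent $1/3$ is best possible, as we also show that every group of order $n$ has an undirected Cayley graph with cop number $\Omega((n/\log n)^{1/3})$. For every abelian group, we determine the largest cop number of its Cayley graphs up to a factor of $O(\sqrt{\log n})$. The obstruction disappears for digraphs: every group has a directed Cayley graph with cop number $\Omega(\sqrt{n/\log n})$.
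\end{abstract}

\maketitle

\section{Introduction}

In the game of cops and robbers, a team of cops pursues a single robber on a finite connected graph $\Gamma$. First the cops occupy vertices, not necessarily distinct, and then the robber picks a vertex. From then on the two sides take turns, the cops going first, and on its turn each piece either stays or crosses one edge. Both sides see everything. The cops win if one of them ever stands on the robber's vertex, and the \emph{cop number} $c(\Gamma)$ is the least size of a team that can force a win. The game can also be played on a strongly connected digraph, whose arcs may only be crossed forwards.

The game goes back to Quilliot \cite{Q} and to Nowakowski and Winkler \cite{NW}, and the cop number to Aigner and Fromme \cite{AF}. Its study on Cayley graphs and digraphs began with Frankl \cite{F1,F2} and Hamidoune \cite{H}.

Meyniel's conjecture, recorded in \cite{F1} and surveyed in \cite{BB}, states that every connected graph on $n$ vertices has cop number $O(\sqrt n)$. Erde \cite{E} recently proved a general bound of $O(n^{3/4}\log n)$. For Cayley graphs of abelian groups, the conjecture was proved by Bradshaw \cite{B}, and Bradshaw, Hosseini and Turcotte \cite{BHT} improved the constant. A family of graphs with cop number $\Omega(\sqrt n)$ is called \emph{Meyniel extremal}; see \cite{BB,BCM} for examples. Meyniel extremal families of Cayley graphs on particular abelian groups were constructed by Hasiri and Shinkar \cite{HS} and in \cite{BHT}.

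It is natural to ask whether the choice of group matters in such constructions. Hasiri and Shinkar showed that a group of order $n$ satisfying some additional conditions has a Cayley graph with cop number $\Omega(n^{1/3})$. They then asked whether every group has a Meyniel extremal Cayley graph \cite[Question 4.1]{HS}, that is, one whose cop number is at least an absolute constant times $\sqrt n$. In this paper, we will show that the answer is no, and that the correct exponent for an arbitrary group is exactly $1/3$. Our undirected bounds are governed by one parameter, the number $\kappa$ of conjugacy classes that are closed under inversion.

The paper is arranged as follows. In Section \ref{general}, we fix notation and give a general strategy for the robber. In Section \ref{upper}, we show that every undirected Cayley graph of an abelian group has cop number $O(n/\kappa+\sqrt\kappa)$. For $\Z_4^k\times\Z_2^k$ this is $O(n^{1/3})$, which answers the question. In Section \ref{lower}, we show that every finite group has an undirected Cayley graph with cop number $\Omega((n/\log n)^{1/3})$. The bound rises to $\Omega(\sqrt{n/\log n})$ for groups of odd order and for almost simple groups. In Section \ref{directed}, we obtain the latter bound for the directed Cayley graphs of every group. In Section \ref{abelian}, we show that our upper bound is tight up to a constant factor whenever $\kappa=\Omega(\sqrt{n\log n})$. Finally, in Section \ref{further}, we discuss the logarithmic gaps that remain.

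\section{Notation and a general strategy}\label{general}

Throughout, $G$ is a finite group of order $n\geq2$, and
\[
L=\lceil\log_2(4n)\rceil .
\]
Thus $L\geq3$ and $L=\Theta(\log n)$. All constants implied by asymptotic notation are absolute, and we make no attempt to optimize the explicit ones.

\begin{defn}
Let $S\subseteq G\setminus\{1\}$ generate $G$. The \emph{Cayley digraph} $\cay(G,S)$ has vertex set $G$ and an arc from $v$ to $vs$ for all $v\in G$ and $s\in S$. If $S$ is \emph{symmetric}, meaning that $S=S^{-1}$, we view it as an undirected graph. We write $c^*(G)$ for the largest cop number of $\cay(G,S)$ over all symmetric generating sets $S$, and $c^*_d(G)$ for the largest over all generating sets.
\end{defn}

In this notation, Hasiri and Shinkar asked whether $c^*(G)=\Omega(\sqrt n)$. A piece that goes from $v$ to $vs$ is said to \emph{play} $s$, and a piece that stays plays the identity.

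\begin{defn}
A conjugacy class of $G$ is \emph{real} if it is closed under inversion, and $\kappa=\kappa(G)$ denotes the number of real classes. For $g\in G$, we let $r(g)$ be the number of $x\in G$ with $x^2=g$. A \emph{section} of $G$ is a quotient $H/N$, where $H\leq G$ and $N$ is a normal subgroup of $H$.
\end{defn}

We write an abelian group $A$ additively, with $2A=\{2a:a\in A\}$ and $A[2]=\{a\in A:2a=0\}$. Then
\[
\kappa(A)=|A[2]|=|A/2A|.
\]
For general groups, the following classical identity says that $\kappa$ is the average number of square roots of the square of a random element.

\begin{lem}\label{roots}
We have $\sum_{x\in G}r(x^2)=n\kappa$.
\end{lem}

\begin{proof}
The sum counts the pairs $(x,y)$ with $x^2=y^2$. With $x=ay$, this equation becomes $yay^{-1}=a^{-1}$. For a fixed $a$, there are $|C_G(a)|$ solutions $y$ if the class of $a$ is real, and there are none otherwise. Hence each real class contributes exactly $n$ pairs.
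\end{proof}

We now explain why square roots matter. Suppose that the robber is at $v$ and a cop is at $vg$. If the robber plays an element $s$ with $s^2=g$, then the cop captures him by playing $s^{-1}$, and this reply is always available in an undirected Cayley graph. So when there are few squares, a small team can deny the robber every move that is not an involution. The robber has two ways out. If square roots are scarce, he can use generators whose squares are mostly different. If some $g$ has many square roots, he can play in a section where $g$ becomes trivial and these roots become involutions. The exponent $1/3$ arises where these two options are equally good.

The next lemma turns a suitable subset of any section into a Cayley graph of the whole group. Its core is the standard argument that counts the moves one cop can guard, as in \cite{AF,F2,H}. Hasiri and Shinkar \cite{HS} and Bradshaw, Hosseini and Turcotte \cite{BHT} apply that argument to Sidon-type sets.

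\begin{lem}\label{evade}
Let $Q$ be a section of $G$, let $T\subseteq Q\setminus\{1\}$, and let $U$ be either $T$ or $T\cup T^{-1}$. Suppose that $\mu\geq2$ and that
\[
|T\cap x(U\cup\{1\})|\leq\mu\qquad\text{for all }x\in Q\setminus\{1\}.
\]
Then $G$ has a generating set $S$, which is symmetric if $U$ is, such that $c(\cay(G,S))\geq|T|/\mu$.
\end{lem}

\begin{proof}
Write $Q=H/N$, and let $\pi:H\to Q$ be the projection. After replacing $H$ by $\pi^{-1}(\langle T\rangle)$, we may assume that $T$ generates $Q$. Then $S_0=\pi^{-1}(U\cup\{1\})$ generates $H$. Choose elements $g_1,\dots,g_\ell$ one at a time, with $g_j\notin\langle H,g_1,\dots,g_{j-1}\rangle$, until they generate $G$ together with $H$. We take
\[
S=(S_0\setminus\{1\})\cup\{g_1^{\pm1},\dots,g_\ell^{\pm1}\}.
\]

Suppose that there are fewer than $|T|/\mu$ cops, and let $v\in H$ be such that the coset $vN$ contains no cop. We say that a cop at $u$ \emph{threatens} $t\in T$ if the set $u(S\cup\{1\})$ contains some $w\in H$ with $\pi(w)=\pi(v)t$. We claim that each cop threatens at most $\mu$ elements, and we consider two cases.
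\begin{enumerate}
\item If $u\in H$, then $u(S\cup\{1\})\cap H=uS_0$. Every threatened element therefore lies in $x(U\cup\{1\})$, where $x=\pi(v)^{-1}\pi(u)\neq1$. There are at most $\mu$ such elements.
\item If $u\notin H$, then $uS_0$ is disjoint from $H$. Suppose that $ug_i^{\alpha}$ and $ug_j^{\beta}$ both lie in $H$, where $i<j$ and $\alpha,\beta\in\{\pm1\}$. Then $g_i^{-\alpha}g_j^{\beta}\in H$, contrary to the choice of $g_j$. So the cop can reach at most two vertices of $H$, and he threatens at most two elements.
\end{enumerate}
It follows that some $t\in T$ is not threatened. Pick $s\in\pi^{-1}(t)\subseteq S$. The coset $vsN$ contains no cop, and it will still contain none after the next cop turn.

There are fewer than $|Q|$ cops, so after they choose their starting vertices, some coset $vN$ with $v\in H$ is free of cops. The robber starts at the corresponding vertex $vs$. Whenever it is his turn, his own coset is free of cops, so he can apply the argument again with $v$ equal to his current vertex. He is never captured.
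\end{proof}

\section{Upper bound for abelian groups}\label{upper}

In this section, we will turn the observation about square roots into a strategy for the cops. Once the robber has been restricted to involutions, we will finish with the following result.

\begin{thm}[\cite{BHT}]\label{bht}
Every undirected Cayley graph of an abelian group of order $m$ has cop number at most $0.95\sqrt m+\frac72$.
\end{thm}

To place a cop at a useful offset from the robber, we capture the robber in a quotient group, after which that cop copies the robber's moves. This technique is due to Frankl \cite{F2} and Hamidoune \cite{H}, and we use it with a restricted set of robber moves, as in \cite{B,BHT}. What is particular to our setting is that neither $|2A|$ nor $|A[2]|$ can increase when we pass to a quotient of $A$.

For a subset $T$ of an abelian group, let $d(T)$ be the number of distinct nonzero elements of the form $2t$ with $t\in T$.

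\begin{lem}\label{guard}
Let $\kappa\geq1$ and $K=\lfloor0.95\sqrt\kappa+\frac72\rfloor$. Let $A$ be a finite abelian group with $|A[2]|\leq\kappa$, let $S$ be a symmetric generating set of $A$, and let $T\subseteq S$. Then from any position on $\cay(A,S)$, a team of $d(T)+K$ cops can capture a robber who only plays elements of $T\cup\{0\}$.
\end{lem}

\begin{proof}
We use induction on $|A|+d(T)$.

Suppose first that $d(T)=0$. Then $T$ is symmetric, and $B=\langle T\rangle$ is contained in $A[2]$. The robber stays in one coset of $B$, on which $\cay(A,S)$ contains a copy of $\cay(B,T)$. By Theorem \ref{bht}, $K$ cops have a winning strategy in this copy. They walk to its starting vertices and then follow it.

Now suppose that $d(T)\geq1$, and choose $t_0\in T$ with $k=2t_0\neq0$. Let $\bar A=A/\langle k\rangle$, and let $\bar S$ and $\bar T$ be the images of $S$ and $T$ with $0$ removed. We have $|\bar A|<|A|$ and $d(\bar T)\leq d(T)$, and
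\[
|\bar A[2]|=|\bar A/2\bar A|\leq|A/2A|=|A[2]|\leq\kappa.
\]
By induction, our cops can capture the image of the robber in $\cay(\bar A,\bar S)$. Every move in that graph is the image of a move in $\cay(A,S)$, so they can carry out this strategy in the actual game. After passing once if necessary, they reach a position in which the robber is to move from some vertex $v$, and a cop $C$ is at $v+\gamma k$ for some integer $\gamma\geq0$.

From now on, when the robber plays $t$, the cop $C$ plays $-t$ if $2t=k$, and he plays $t$ otherwise. A reply of the first kind changes the offset $\gamma k$ to $\gamma k-2t=(\gamma-1)k$, and a reply of the second kind leaves it unchanged. The robber is captured if $\gamma$ reaches $0$. Hence, unless $C$ captures him, he plays only finitely many moves outside $T'\cup\{0\}$, where
\[
T'=\{t\in T:2t\neq k\}.
\]

Since $d(T')=d(T)-1$, the induction hypothesis gives the other $d(T')+K$ cops a strategy that wins from any position against a robber restricted to $T'\cup\{0\}$. They follow this strategy, and they restart it whenever the robber plays a move outside that set. After the last restart, they capture him.
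\end{proof}

\begin{thm}\label{upperthm}
If $G$ is abelian, then
\[
c^*(G)\leq\frac n\kappa+0.95\sqrt\kappa+\frac52 .
\]
\end{thm}

\begin{proof}
For any symmetric generating set $S$, we have $d(S)\leq|2G|-1=n/\kappa-1$. We apply Lemma \ref{guard} with $A=G$ and $T=S$.
\end{proof}

We can now answer the question of Hasiri and Shinkar.

\begin{coro}\label{answer}
For $k\geq1$, let $G=\Z_4^k\times\Z_2^k$, so that $n=8^k$. Then every undirected Cayley graph of $G$ has cop number at most $1.95\,n^{1/3}+\frac52$. In particular, there is no Meyniel extremal family of undirected Cayley graphs on these groups.
\end{coro}

\begin{proof}
Here $\kappa=4^k$, so $n/\kappa=\sqrt\kappa=n^{1/3}$.
\end{proof}

\section{Lower bound for undirected Cayley graphs}\label{lower}

In this section, we will show that no group, abelian or not, has an exponent smaller than the one in Corollary \ref{answer}. We need sets $T$ to use in Lemma \ref{evade}. These are relaxations of the Sidon sets in groups studied by Babai and S\'os \cite{BS}, and we will choose them at random.

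\begin{lem}\label{random}
Let $Q$ be a section of $G$, let $X\subseteq Q\setminus\{1\}$ be nonempty, and let $\rho\geq1$. Suppose that every element of $Q\setminus\{1\}$ has at most $\rho$ square roots in $X$. Then
\[
c^*(G)\geq\frac y{16},\qquad\text{where }y=\min\left\{\frac{|X|}{6\rho},\sqrt{\frac{|X|}{12L}}\right\}.
\]
\end{lem}

\begin{proof}
We may assume that $y>16$. Let $p=Ly/|X|$, and note that $p\leq1/(12y)<1$. We form $T$ by including each element of $X$ independently with probability $p$. The size of $T$ has mean $Ly$ and variance at most $Ly$. By Chebyshev's inequality,
\begin{equation}\label{size}
\Pr(|T|<Ly/2)\leq\frac4{Ly}<\frac14 .
\end{equation}

Fix $x\in Q\setminus\{1\}$. Let $P_x$ be the set of ordered pairs $(t,s)$ of distinct elements of $X$ such that $t=xs$ or $t=xs^{-1}$. If $t$ lies in $T\cap x(T\cup T^{-1}\cup\{1\})$, then one of the following holds:
\begin{enumerate}
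\item $t=x$;
\item $(t,s)\in P_x$ for some $s\in T$;
\item $t^2=x$.
\end{enumerate}

We first consider (2). Each element of $X$ is the first entry of at most two pairs of $P_x$, and the second entry of at most two. Hence $|P_x|\leq2|X|$, and each pair shares an element with at most six others. If more than $7(L-1)$ pairs of $P_x$ have both entries in $T$, then we can greedily select $L$ of them that are pairwise disjoint. The probability of this is at most
\begin{equation}\label{pairs}
\binom{2|X|}{L}p^{2L}\leq\left(\frac{2e|X|p^2}{L}\right)^L=\left(\frac{2eLy^2}{|X|}\right)^L\leq\left(\frac e6\right)^L<2^{-L}.
\end{equation}

Next we consider (3). The probability that $T$ contains at least $L$ square roots of $x$ is at most
\begin{equation}\label{squares}
\left(\frac{e\rho p}{L}\right)^L=\left(\frac{e\rho y}{|X|}\right)^L\leq\left(\frac e6\right)^L<2^{-L}.
\end{equation}

There are fewer than $n$ choices of $x$, and $2n\cdot2^{-L}\leq\frac12$. So with positive probability, none of the events in \eqref{size}, \eqref{pairs} and \eqref{squares} occurs. In that case $|T|\geq Ly/2$, and for every $x\neq1$,
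\[
|T\cap x(T\cup T^{-1}\cup\{1\})|\leq1+7(L-1)+(L-1)\leq8L.
\]
Lemma \ref{evade} with $U=T\cup T^{-1}$ and $\mu=8L$ now gives $c^*(G)\geq y/16$.
\end{proof}

The next two propositions correspond to the robber's two options described in Section \ref{general}.

\begin{prop}\label{few}
We have $c^*(G)\geq\frac1{768}\min\{n/\kappa,\sqrt{n/L}\}$.
\end{prop}

\begin{proof}
Let $X=\{x\in G\setminus\{1\}:r(x^2)\leq2\kappa\}$. By Lemma \ref{roots}, fewer than $n/2$ elements $x$ satisfy $r(x^2)>2\kappa$. Hence $|X|\geq(n-1)/2\geq n/4$. Any element with a square root in $X$ has at most $2\kappa$ square roots in total. We may thus apply Lemma \ref{random} with $Q=G$ and $\rho=2\kappa$, which gives
\[
c^*(G)\geq\frac1{16}\min\left\{\frac n{48\kappa},\sqrt{\frac n{48L}}\right\}.\qedhere
\]
\end{proof}

\begin{prop}\label{many}
We have $c^*(G)\geq\frac1{111}\sqrt{\kappa/L}$.
\end{prop}

\begin{proof}
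The bound is trivial if $\kappa\leq3$, so assume that $\kappa\geq4$. By Lemma \ref{roots}, some $g\in G$ satisfies $r(g)\geq\kappa$. The subgroup $N=\langle g\rangle$ is central in $H=C_G(g)$, so $Q=H/N$ is a section of $G$.

Every square root $x$ of $g$ lies in $H$, and its image in $Q$ has order at most $2$. If $xh$ is also a square root of $g$, where $h\in N$, then $gh^2=g$, so $h^2=1$. As $N$ is cyclic, there are at most two such elements $h$. The square roots of $g$ therefore have at least $\kappa/2$ distinct images in $Q$.

Let $X$ be the set of involutions of $Q$. We have shown that $|X|\geq\kappa/2-1\geq\kappa/4$. No element of $Q\setminus\{1\}$ has a square root in $X$, so Lemma \ref{random} applies with $\rho=1$. Since $L\geq3$, we have $\sqrt{|X|/(12L)}\leq|X|/6$, and thus
\[
c^*(G)\geq\frac1{16}\sqrt{\frac{\kappa}{48L}}\geq\frac1{111}\sqrt{\frac\kappa L}.\qedhere
\]
\end{proof}

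Together, these bounds give the main result of the section.

\begin{thm}\label{lowerthm}
Every finite group of order $n\geq2$ has an undirected Cayley graph with cop number at least $\frac1{768}(n/L)^{1/3}=\Omega((n/\log n)^{1/3})$.
\end{thm}

\begin{proof}
We may assume that $n\geq L$, so that $\sqrt{n/L}\geq(n/L)^{1/3}$. Since
\[
\frac n\kappa\cdot\left(\sqrt{\frac\kappa L}\right)^2=\frac nL,
\]
at least one of $n/\kappa$ and $\sqrt{\kappa/L}$ is at least $(n/L)^{1/3}$. We use Proposition \ref{few} in the first case and Proposition \ref{many} in the second.
\end{proof}

For many familiar groups, Proposition \ref{few} comes close to a positive answer to the original question.

\begin{coro}\label{near}
If $\kappa\leq\sqrt n$, then $c^*(G)=\Omega(\sqrt{n/\log n})$. This holds for all groups of odd order and for all almost simple groups.
\end{coro}

\begin{proof}
The first statement follows from Proposition \ref{few}. In a group of odd order, squaring is a bijection, so $\kappa=1$ by Lemma \ref{roots}. Fulman and Guralnick \cite{FG} proved that an almost simple group of order $n$ has at most $n^{0.41}$ conjugacy classes.
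\end{proof}

\section{Lower bound for directed Cayley graphs}\label{directed}

The strategy of Section \ref{upper} depends on a cop being able to answer a move with its inverse. In a digraph this answer can be withheld, and square roots no longer play any role.

\begin{thm}\label{directedthm}
Every finite group of order $n\geq2$ has a directed Cayley graph with cop number at least $\frac1{80}\sqrt{n/L}=\Omega(\sqrt{n/\log n})$.
\end{thm}

\begin{proof}
We choose $T$ as in the proof of Lemma \ref{random}, with $Q=G$, $X=G\setminus\{1\}$ and $y=\sqrt{|X|/(12L)}$. We may again assume that $y>16$. The estimates \eqref{size} and \eqref{pairs} do not involve $\rho$, so they remain valid.

Let $x\neq1$. An element $t$ of $T\cap x(T\cup\{1\})$ either equals $x$, or equals $xs$ for some $s\in T$, necessarily with $s\neq t$. So it falls under case (1) or case (2) of that proof. Hence we can choose $T$ with $|T|\geq Ly/2$ and $|T\cap x(T\cup\{1\})|\leq8L$ for all $x\neq1$. Lemma \ref{evade} with $U=T$, together with $|X|\geq n/2$, gives
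\[
c^*_d(G)\geq\frac y{16}\geq\frac1{16}\sqrt{\frac n{24L}}\geq\frac1{80}\sqrt{\frac nL}.\qedhere
\]
\end{proof}

\section{Constructions with cop number $\Theta(n/\kappa+\sqrt\kappa)$}\label{abelian}

In an abelian group, the involutions together with $0$ form a vector space over $\F_2$. This lets us replace the random set behind Proposition \ref{many} by an algebraic one and remove the logarithm. The set that we use is Lindstr\"om's \cite{L}. The same cubic curve over a prime field is used in \cite{BHT} to bound a cop number from below.

\begin{lem}\label{cubic}
If $G$ is abelian, then $c^*(G)\geq\sqrt\kappa/5$.
\end{lem}

\begin{proof}
We may assume that $\kappa\geq4$. Write $\kappa=2^j$, and let $\F$ be the field of order $q=2^{\lfloor j/2\rfloor}\geq\sqrt{\kappa/2}$. Then $G[2]$ has a subgroup $Q$ that we may identify with the additive group $\F^2$. Let
\[
T=\{(z,z^3):z\in\F\setminus\{0\}\},
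\]
and note that $T=-T$.

Suppose that $(z,z^3)=(a,b)+(w,w^3)$, where $(a,b)\neq(0,0)$ and $w\in\F$. Then $w=z+a$. We must have $a\neq0$, since otherwise $b=0$ as well. Moreover,
\[
b=z^3+(z+a)^3=az^2+a^2z+a^3,
\]
which leaves at most two values of $z$. Lemma \ref{evade} therefore applies with $\mu=2$, and
\[
c^*(G)\geq\max\left\{1,\frac{q-1}2\right\}\geq\frac q3\geq\frac{\sqrt\kappa}5.\qedhere
\]
\end{proof}

\begin{thm}\label{abelianthm}
Let $G$ be an abelian group of order $n\geq2$, and let $\kappa=|G[2]|$.
\begin{enumerate}
\item If $\kappa\geq\sqrt{nL}$, then $c^*(G)=\Theta(n/\kappa+\sqrt\kappa)$.
\item If $\kappa<\sqrt{nL}$, then $\frac1{768}\sqrt{n/L}\leq c^*(G)\leq0.95\sqrt n+\frac72$.
\end{enumerate}
In particular, $c^*(G)=\Omega(n^{1/3})$ for every abelian group, and $c^*(\Z_4^k\times\Z_2^k)=\Theta(n^{1/3})$.
\end{thm}

\begin{proof}
In the first case, $n/\kappa\leq\sqrt{n/L}$. The lower bound follows from Proposition \ref{few} and Lemma \ref{cubic}, and the upper bound is Theorem \ref{upperthm}. In the second case, $n/\kappa>\sqrt{n/L}$, and we apply Proposition \ref{few} and Theorem \ref{bht}.

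Since $\max\{n/\kappa,\sqrt\kappa\}\geq n^{1/3}$ and $\sqrt{n/L}=\Omega(n^{1/3})$, both cases give $c^*(G)=\Omega(n^{1/3})$. The last claim then follows from Corollary \ref{answer}.
\end{proof}

For example, if $1\leq b$ and $0\leq a\leq b$, then Theorem \ref{upperthm} and Lemma \ref{cubic} give
\[
c^*(\Z_4^a\times\Z_2^b)=\Theta\big(2^{(a+b)/2}\big),
\]
while $n=2^{2a+b}$. Thus every exponent between $1/3$ and $1/2$ occurs as a limit of $\log c^*(G)/\log n$ along some sequence of abelian groups.

\section{Further directions}\label{further}

Corollary \ref{answer} and Theorem \ref{lowerthm} determine the exponent that can be guaranteed for an arbitrary group. For nonabelian groups, however, they leave a gap of order $(\log n)^{1/3}$, which we have not been able to close.

\begin{ques}
Is $c^*(G)=\Omega(n^{1/3})$ for every finite group $G$ of order $n$?
\end{ques}

By Propositions \ref{few} and \ref{many}, this is only in doubt when $\kappa$ lies between $n^{2/3}$ and $n^{2/3}L$. The logarithm comes from the few group elements that have unusually many representations in terms of a random set. In Lemma \ref{cubic} we avoided them by using a field, and we know of no substitute for an arbitrary set of involutions.

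The same difficulty accounts for the factor of $\sqrt{\log n}$ in Corollary \ref{near}, Theorem \ref{directedthm} and Theorem \ref{abelianthm}(2). Our obstruction does not apply to the following two versions of the question of Hasiri and Shinkar, and they remain open.

\begin{ques}
Is $c^*(G)=\Omega(\sqrt n)$ for every group $G$ of odd order $n$? Is $c^*_d(G)=\Omega(\sqrt n)$ for every finite group $G$ of order $n$?
\end{ques}

\end{document}
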